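\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\degen}{\operatorname{degen}}
\newcommand{\near}[1]{\lfloor #1\rceil}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
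\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\title[Gowers norms and diophantine inequalities]{A short proof that Gowers norms control diophantine inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walker proved that the number of solutions to a non-degenerate system of linear inequalities with real coefficients, counted with bounded weights, is controlled by the Gowers norms of the weights. We give a short, elementary and self-contained proof of this theorem. Convexity shows that the solution set is almost invariant under certain integer translations, the pigeonhole principle supplies many such translations, and the Cauchy--Schwarz inequality does the rest.

The argument also strengthens the theorem. The hypothesis on rational complexity and the error term depending on diophantine approximation are both removed, and the exponent is explicit. As an application we obtain cancellation of the M\"obius function along irrational patterns, uniformly in the coefficients.
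\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $L$ be a real matrix with $m$ rows and $d$ columns, and let $\varepsilon>0$. A basic problem about the \emph{diophantine inequality}
\begin{equation}
\label{eq:inequality}
\Vert L\bn\Vert_\infty\leqslant\varepsilon
\end{equation}
is to count the solutions whose coordinates all lie in a given subset of $\{1,\dots,N\}$. More generally, one attaches a weight $f_1(n_1)\cdots f_d(n_d)$ to each solution. The main theorem of Walker's paper \cite{Wa20} says that, for non-degenerate $L$ and bounded weights, the weighted count is small as soon as one of the functions $f_j$ has small Gowers norm.

Walker's proof is long, and much of it deals with the exact and approximate rational relations among the coefficients of $L$. These relations also enter his final estimate. We give a proof in which they play no part. The result is Theorem \ref{thm:main}, which is stated in Section \ref{sec:main} along with an outline of the method. The following consequence illustrates the uniformity that is gained. In it, $\near{x}$ is the integer nearest to $x$.

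\begin{Corollary}[Uniform M\"obius orthogonality]
\label{cor:mobius}
For each natural number $s$ there is a constant $\gamma>0$ with the following property. Let $c,C>0$, and let $\theta_1,\dots,\theta_s$ be real numbers with $c\leqslant\vert\theta_j\vert\leqslant C$. Let $N\geqslant 3$, and let $f_1,\dots,f_{s+1}:\Z\longrightarrow[-1,1]$ be supported on $\{1,\dots,N\}$. Then
\[
\frac{1}{N^2}\Big\vert\sum_{x=1}^N\sum_{r\in\Z}\mu(x)f_1(x+r)\prod_{j=1}^s f_{j+1}(\near{x+\theta_jr})\Big\vert\ll_{c,C}(\log\log N)^{-\gamma}.
\]
\end{Corollary}

\noindent For fixed distinct irrationals $\theta_j$, the bound $o(1)$ is \cite[Corollary 1.1]{Wa20}. Here the $\theta_j$ may vary with $N$, and they may be arbitrarily well approximable by rationals.

\subsection{Earlier results}
\label{sec:earlier}

The classical approach to diophantine inequalities is the Fourier-analytic method of Davenport and Heilbronn \cite{DaHe46}. For a generic system of $m$ linear inequalities it calls for $2m+1$ variables (see the discussion in \cite{Wa21}). For linear \emph{equations} with integer coefficients one can work with only $m+2$ variables, by using the norms introduced by Gowers \cite{Go01}. The estimate that makes this possible is the Generalised von Neumann Theorem of Green and Tao \cite[Proposition 7.1]{GT10}.

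Walker \cite[Theorem 2.12]{Wa20} established the analogue for inequalities with bounded weights, and we know of no other proof of his theorem. His argument has two halves. The first replaces the sharp cut-offs by Lipschitz ones. This requires a lattice reparametrisation to remove the rational relations from $L$, an equidistribution estimate for the map that remains, and an appeal to \cite{GT10} in the fully rational case. The second half replaces sums by integrals, constructs a quantitative normal form, and proves a Generalised von Neumann Theorem over $\R$. The sequel \cite{Wa21} treats prime variables when $L$ has algebraic coefficients. We consider only bounded weights.

Our ingredients are all familiar. The vectors $\bv^{(l)}$ in Theorem \ref{thm:subspace} are the ones used to construct normal forms in \cite[Section 4]{GT10} and \cite[Proposition 4.8]{Wa20}. Lemma \ref{lem:bohr} is Dirichlet's lower bound for the size of a Bohr set (see \cite[Section 4.4]{TaVu06}), and Proposition \ref{prop:CS} is the standard Cauchy--Schwarz estimate for Gowers norms. Averaging over small shifts goes back to van der Corput. Taking the shifts from a Bohr set is an idea of Bourgain \cite{Bo99}, and it has been used for local von Neumann theorems, for instance by Shao \cite{Sh15}.

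In those works almost-invariance is obtained by choosing a good radius for a Bohr set. That freedom is not available for a prescribed inequality. Our contribution is to notice that convexity gives the required almost-invariance anyway (Lemma \ref{lem:convex}), so that no smoothing is needed.

\subsection{Notation}

We write $[N]=\{1,\dots,N\}$, and functions on $[N]$ are extended by zero to $\Z$. A complex-valued function is \emph{$1$-bounded} if its modulus is at most $1$ everywhere. The symbol $\E_{a\in A}$ denotes the average over a finite non-empty set $A$. We put $\near{x}=\lfloor x+\frac12\rfloor$, and apply this to vectors coordinate by coordinate.

For a vector or a matrix, $\Vert\cdot\Vert_\infty$ is the largest modulus of an entry, and $\dist$ is the corresponding distance. Implied constants may depend on the dimensions $m,d,k,s$, and any other dependence is shown by subscripts. The Gowers norms $\Vert f\Vert_{U^k[N]}$ are those of \cite{GT10,Wa20}, and are recalled in Appendix \ref{app:gowers}. Results in \cite{Wa20} are numbered as in the arXiv version.

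\subsection{The main corollary}

For a single fixed matrix our result takes the following form, which sharpens \cite[Corollary 1.4]{Wa20}.

\begin{Corollary}[Fixed coefficients]
\label{cor:fixed}
Let $d\geqslant m+2$, and let $L$ be a real $m$-by-$d$ matrix of rank $m$. Assume that every non-zero vector in the row space of $L$ has at least three non-zero coordinates. Then, for all $N\geqslant1$, all $\varepsilon>0$ and all $1$-bounded $f_1,\dots,f_d:[N]\longrightarrow\C$,
\[
\frac{1}{N^{d-m}}\Big\vert\sum_{\substack{\bn\in[N]^d\\ \Vert L\bn\Vert_\infty\leqslant\varepsilon}}\prod_{j=1}^df_j(n_j)\Big\vert\ll_L(1+\varepsilon)^m\min_j\Vert f_j\Vert_{U^{d-1}[N]}^{1/d^2}.
\]
\end{Corollary}

\section{The main theorem}
\label{sec:main}

We begin by naming the sum to be estimated.

\begin{Definition}[Weighted solution count]
For $K\subseteq[1,N]^d$ and $f_1,\dots,f_d:[N]\longrightarrow\C$, put
\[
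T_K(f_1,\dots,f_d):=\sum_{\bn\in K\cap\Z^d}\prod_{j=1}^df_j(n_j).
\]
\end{Definition}

\subsection{Non-degeneracy}

Since $L$ is allowed to depend on $N$, the row-space condition in Corollary \ref{cor:fixed} has to be made quantitative. We do so exactly as in \cite[Definition 2.10]{Wa20}.

\begin{Definition}[Dual degeneracy variety]
For $d\geqslant m+2$, let $V^*_{\degen}(m,d)$ be the set of real $m$-by-$d$ matrices whose row space contains a non-zero vector with at most two non-zero coordinates.
\end{Definition}

\noindent We will assume that $L$ stays a fixed distance away from this set. Walker's partial converse \cite[Theorem 2.14]{Wa20} shows that such an assumption cannot be avoided.

\subsection{Statement of the theorem}

\begin{Theorem}[Main Theorem]
\label{thm:main}
Let $N,m,d$ be natural numbers with $d\geqslant m+2$, and let $c,C,\varepsilon>0$. Let $L$ be a real $m$-by-$d$ matrix with
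\[
\Vert L\Vert_\infty\leqslant C\qquad\text{and}\qquad\dist(L,V^*_{\degen}(m,d))\geqslant c.
\]
Let $K\subseteq[1,N]^d$ be a convex set on which $\Vert L\bx\Vert_\infty\leqslant\varepsilon$. Let $f_1,\dots,f_d:[N]\longrightarrow\C$ be $1$-bounded, and suppose that $\min_j\Vert f_j\Vert_{U^{d-1}[N]}\leqslant\rho$, where $0<\rho\leqslant1$. Then
\begin{equation}
\label{eq:main}
N^{-(d-m)}\vert T_K(f_1,\dots,f_d)\vert\ll_{c,C}(1+\varepsilon)^m\rho^{1/d^2}.
\end{equation}
\end{Theorem}

Let us check that this contains \cite[Theorem 2.12]{Wa20} in full. That theorem concerns the left-hand side of \eqref{eq:main} for real-valued $f_j$ and for $K=[1,N]^d\cap L^{-1}(D)$, where $D\subseteq[-\varepsilon,\varepsilon]^m$ is convex. It makes both of our assumptions on $L$, together with a uniform rank condition and a bound on the rational complexity of $L$. It asserts that, for some natural number $s\leqslant d-2$ independent of $\varepsilon$, the condition $\min_j\Vert f_j\Vert_{U^{s+1}[N]}\leqslant\rho$ implies a bound of the form
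\[
\ll\rho^{\Omega(1)}+N^{-\Omega(1)}\rho^{-O(1)}A_L(\Omega(1),\rho)^{-1}.
\]
Here $A_L$ is a positive function measuring the approximate rational relations in $L$, and the implied constant depends on $\varepsilon$ and on the constants in the hypotheses. Theorem \ref{thm:main} gives this with $s=d-2$, without the second term and without the two further assumptions. Walker's proof allows $s$ to be a Cauchy--Schwarz complexity, which may be less than $d-2$. So does ours, as we explain in Remark \ref{rem:complexity}.

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
The hypotheses say precisely that $L$ still has rank $m$ after any two of its columns are deleted. This is an open condition, and no matrix in $V^*_{\degen}(m,d)$ satisfies it. Hence $\dist(L,V^*_{\degen}(m,d))>0$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The proof strategy}

Take as an example $L=\begin{pmatrix}1&-\sqrt2&\sqrt2-1\end{pmatrix}$, and suppose that $f_3$ has small $U^2$ norm. The kernel of $L$ contains $(0,\alpha,1)$ and $(\beta,0,1)$, where $\alpha=1-1/\sqrt2$ and $\beta=1-\sqrt2$. We round integer multiples of these two vectors, and translate $\bn$ by
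\[
\bh=(0,\near{\alpha t_1},t_1)+(\near{\beta t_2},0,t_2).
\]
The summand becomes
\[
f_1(n_1+\near{\beta t_2})\,f_2(n_2+\near{\alpha t_1})\,f_3(n_3+t_1+t_2).
\]
The first factor does not involve $t_1$ and the second does not involve $t_2$. So, if $t_1$ and $t_2$ range over dense subsets of $\{0,\dots,N-1\}$, two applications of Cauchy--Schwarz bound the average of this expression in terms of $\Vert f_3\Vert_{U^2[N]}$.

We must also know that the translation hardly changes the sum. This is delicate at first sight, because for general $L$ a positive proportion of the solutions may lie on or very near the boundary of $K$ (see \cite[Section 2.5]{Wa20}). However, convexity forces the solutions on each progression $\bn+\Z\bh$ to be consecutive terms. Translation by $\bh$ therefore loses only one solution, and gains only one, on each progression that meets $K$. If $t_1,t_2<N/M$, and if $\alpha t_1$ and $\beta t_2$ are within $1/M$ of integers, then each of these progressions spends $M$ steps in a region containing only $O(N^2)$ lattice points. So there are only $O(N^2/M)$ of them. Finally, the pigeonhole principle shows that the admissible $t_1$ and $t_2$ have density $M^{-O(1)}$, whatever the values of $\alpha$ and $\beta$.

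The general proof is the same, with $d-1$ shifts in place of two. Section \ref{sec:upper} contains the two counting estimates. Section \ref{sec:degeneracy} finds the kernel vectors, and Section \ref{sec:vonneumann} carries out the averaging.

\section{Upper bounds}
\label{sec:upper}

Our first estimate is a comparison of volumes.

\begin{Lemma}[Lattice points near a subspace]
\label{lem:tube}
Let $V$ be a subspace of $\R^d$ of codimension $m$, let $X\geqslant1$, and let $R\geqslant0$. The number of $\bn\in\Z^d$ with $\Vert\bn\Vert_\infty\leqslant X$ and $\dist(\bn,V)\leqslant R$ is $O((1+R)^mX^{d-m})$.
\end{Lemma}

\begin{proof}
The open unit cubes centred at these points are disjoint. Their union projects orthogonally into a ball of radius $O(X)$ in $V$, and into a ball of radius $O(1+R)$ in $V^\perp$. Its volume is therefore $O(X^{d-m}(1+R)^m)$.
\end{proof}

The second estimate is the key to the paper.

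\begin{Lemma}[Translating a convex set]
\label{lem:convex}
Let $K\subseteq\R^d$ be bounded and convex, and put $S=K\cap\Z^d$. Then, for every $\bh\in\Z^d$ and every natural number $M$,
\[
\vert S\,\triangle\,(S+\bh)\vert\leqslant\frac{2}{M}\Big\vert\bigcup_{r=0}^{M-1}(S+r\bh)\Big\vert.
\]
\end{Lemma}

\begin{proof}
Let $E=\{\bn\in S:\bn+\bh\notin S\}$, so that $(S+\bh)\setminus S=E+\bh$. As $S$ and $S+\bh$ have the same size, $\vert S\,\triangle\,(S+\bh)\vert=2\vert E\vert$. It remains to see that the sets $E+r\bh$, for $0\leqslant r<M$, are disjoint. If they were not, there would be some $\bn\in E$ and some integer $q\geqslant1$ with $\bn+q\bh\in S$. Convexity would then give $\bn+\bh\in S$, contrary to the definition of $E$.
\end{proof}

\section{Degeneracy relations}
\label{sec:degeneracy}

In this section we reduce Theorem \ref{thm:main} to the following statement, which refers only to a subspace and to some vectors in it.

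\begin{Theorem}[Generalised von Neumann Theorem near a subspace]
\label{thm:subspace}
Let $N,d,k$ be natural numbers with $k\geqslant2$, let $C,R>0$, and let $i\in[d]$. Let $V$ be a subspace of $\R^d$ of codimension $m$. Suppose that $V$ contains vectors $\bv^{(1)},\dots,\bv^{(k)}$, each with $\Vert\bv^{(l)}\Vert_\infty\leqslant C$, such that
\begin{enumerate}[(1)]
\item $v^{(l)}_i=1$ for every $l$;
\item for each $j\neq i$ there is an index $l(j)$ with $v^{(l(j))}_j=0$.
\end{enumerate}
Let $K\subseteq[1,N]^d$ be a convex set on which $\dist(\bx,V)\leqslant R$. Let $f_1,\dots,f_d:[N]\longrightarrow\C$ be $1$-bounded, with $\Vert f_i\Vert_{U^k[N]}\leqslant\rho$ for some $\rho\in(0,1]$. Then
\[
\vert T_K(f_1,\dots,f_d)\vert\ll_C(1+R)^mN^{d-m}\rho^{1/(k(d+1)+1)}.
\]
\end{Theorem}

The reduction needs one piece of linear algebra.

\begin{Lemma}[Avoiding two coordinates]
\label{lem:linear}
Let $d\geqslant m+2$, and suppose that $\dist(L,V^*_{\degen}(m,d))\geqslant c>0$. Let $i,j\in[d]$ be distinct. Then for every $\bb\in\R^m$ there is some $\bx\in\R^d$ with
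\[
L\bx=\bb,\qquad x_i=x_j=0,\qquad\Vert\bx\Vert_\infty\leqslant(m/c)\Vert\bb\Vert_\infty.
\]
\end{Lemma}

\begin{proof}
Let $A$ be the matrix obtained from $L$ by replacing columns $i$ and $j$ with zeros. We claim that
\begin{equation}
\label{eq:lower}
\Vert A^T\by\Vert_\infty\geqslant c\Vert\by\Vert_\infty\qquad\text{for all }\by\in\R^m.
\end{equation}
By scaling, we may assume that $y_r=\Vert\by\Vert_\infty=1$ for some $r$. Form $L'$ by subtracting $\by^TA$ from row $r$ of $L$. Then $\by^TL'=\by^T(L-A)$ vanishes outside coordinates $i$ and $j$. Either this vector is non-zero, or it becomes so after an arbitrarily small change to the $(r,i)$ entry of $L'$. In both cases $L'$ lies in the closure of $V^*_{\degen}(m,d)$. Thus $c\leqslant\Vert L-L'\Vert_\infty=\Vert A^T\by\Vert_\infty$, as claimed.

By \eqref{eq:lower}, $A^T$ is injective, so $AA^T$ is invertible. Put $\by=(AA^T)^{-1}\bb$ and $\bx=A^T\by$. Then $x_i=x_j=0$ and $L\bx=A\bx=\bb$. Using \eqref{eq:lower} again,
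\[
\Vert\bx\Vert_\infty^2\leqslant\bx\cdot\bx=\by\cdot\bb\leqslant m\Vert\by\Vert_\infty\Vert\bb\Vert_\infty\leqslant(m/c)\Vert\bx\Vert_\infty\Vert\bb\Vert_\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:subspace}]
Choose $i$ with $\Vert f_i\Vert_{U^{d-1}[N]}\leqslant\rho$, and let $V=\ker L$. Lemma \ref{lem:linear} shows that $L$ is surjective, so $V$ has codimension $m$. Taking $\bb=L\mathbf{z}$ in the lemma, we see that each $\mathbf{z}\in K$ is within distance $R:=m\varepsilon/c$ of $V$.

Let $\mathbf{e}_i$ be the $i^{\text{th}}$ standard basis vector. For each $j\neq i$, apply the lemma with $\bb=L\mathbf{e}_i$. The resulting vector $\mathbf{e}_i-\bx$ lies in $V$ and has norm at most $1+mC/c$. Its $i^{\text{th}}$ coordinate is $1$ and its $j^{\text{th}}$ coordinate is $0$. We may therefore apply Theorem \ref{thm:subspace} to these $k=d-1\geqslant2$ vectors. Since $k(d+1)+1=d^2$, this gives \eqref{eq:main}.
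\end{proof}

\begin{Remark}[Cauchy--Schwarz complexity]
\label{rem:complexity}
Suppose that $\Psi=(\psi_1,\dots,\psi_d)$ is a system of linear forms with bounded coefficients that parametrises $\ker L$. Suppose also that it has finite $c_1$-Cauchy--Schwarz complexity $s\geqslant1$, in the sense of \cite[Definition 4.6]{Wa20}. Then, for each $i$, the forms other than $\psi_i$ split into at most $s+1$ classes, such that $\psi_i$ has distance at least $c_1$ from the span of each class. Identify forms with vectors, and let $\bw_l$ be the component of $\psi_i$ orthogonal to the span of the $l^{\text{th}}$ class. The vectors $\bv^{(l)}=\Psi(\bw_l/\Vert\bw_l\Vert_2^2)$, repeated if necessary, satisfy the hypotheses of Theorem \ref{thm:subspace} with $k=s+1$. So Theorem \ref{thm:main} holds with $U^{s+1}[N]$ in place of $U^{d-1}[N]$, the implied constant now depending on $c_1$ and on the bound for $\Psi$ as well.
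\end{Remark}

\begin{proof}[Proof of Corollary \ref{cor:mobius}]
Put $d=s+2$, $\mathbf{1}=(1,\dots,1)\in\R^d$ and $\bl=(0,1,\theta_1,\dots,\theta_s)$. Let $V$ be the plane spanned by $\mathbf{1}$ and $\bl$. The sum in question is $T_K(\mu,f_1,\dots,f_{s+1})$, where
\[
K=\{\by\in[1,N]^d:-\tfrac12<y_j-y_1-\lambda_j(y_2-y_1)\leqslant\tfrac12\text{ for }3\leqslant j\leqslant d\}.
\]
This set is convex and lies within $\frac12$ of $V$. Apply Theorem \ref{thm:subspace} with $i=1$ and the vectors $\mathbf{1}-\bl/\lambda_j$, for $2\leqslant j\leqslant d$. We find that the sum is $O_{c,C}(N^2\Vert\mu\Vert_{U^{s+1}[N]}^{1/d^2})$. To finish, we quote the theorem of Tao and Ter\"av\"ainen \cite[Theorem 1.4]{TT25} that for each $k\geqslant2$ one has $\Vert\mu\Vert_{U^k[N]}\ll(\log\log N)^{-c_k}$ for some $c_k>0$.
\end{proof}

\section{A Generalised von Neumann Theorem}
\label{sec:vonneumann}

It remains to prove Theorem \ref{thm:subspace}. We need a supply of translations, and a bound for the average over them.

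\begin{Lemma}[Size of a Bohr set]
\label{lem:bohr}
Let $\bv\in\R^d$, and let $N,M$ be natural numbers. Then the set
\[
B(\bv):=\{t\in\Z:0\leqslant t<N/M,\ \Vert t\bv-\near{t\bv}\Vert_\infty\leqslant1/M\}
\]
has at least $N/M^{d+1}$ elements.
\end{Lemma}

\begin{proof}
Divide $[0,1)^{d+1}$ into $M^{d+1}$ half-open cubes of side $1/M$. One of these contains the point $(t/N,\,t\bv\bmod1)$ for at least $N/M^{d+1}$ values of $t\in\{0,\dots,N-1\}$. Subtracting the least such value from each of them gives distinct elements of $B(\bv)$.
\end{proof}

\begin{Lemma}[Cauchy--Schwarz argument]
\label{lem:average}
Let $k\geqslant2$, let $f:[N]\longrightarrow\C$, let $x\in[N]$, and let $B_1,\dots,B_k\subseteq\{0,\dots,N-1\}$. For each $l\in[k]$, let $b_l:\Z^k\longrightarrow\C$ be a $1$-bounded function of $\bt=(t_1,\dots,t_k)$ that does not depend on $t_l$. Then
\[
\Big\vert\sum_{\bt\in B_1\times\dots\times B_k}f(x+t_1+\dots+t_k)\prod_{l=1}^kb_l(\bt)\Big\vert\leqslant((k+1)N)^k\Vert f\Vert_{U^k[N]}.
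\]
\end{Lemma}

\begin{proof}
Put $N'=(k+1)N$, and identify $Z=\Z/N'\Z$ with $\{0,\dots,N'-1\}$. Every argument of $f$ in the sum lies in $\{1,\dots,N'-1\}$, so the additions may be performed in $Z$. Multiply $b_l(\bt)$ by $1_{B_{l+1}}(t_{l+1})$, with indices taken modulo $k$. As $k\geqslant2$, the product is still independent of $t_l$, and the sum may now be extended over all of $Z^k$. By Proposition \ref{prop:CS}, its modulus is at most $(N')^k\Vert f(x+\cdot)\Vert_{U^k(Z)}$. Finally, $\Vert f(x+\cdot)\Vert_{U^k(Z)}=\Vert f\Vert_{U^k(Z)}\leqslant\Vert f\Vert_{U^k[N]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subspace}]
Write
\[
S=K\cap\Z^d,\qquad\Phi(\bn)=\prod_{j=1}^df_j(n_j),\qquad W=(1+R)^mN^{d-m}.
\]
Lemma \ref{lem:tube} gives $\vert S\vert\ll W$. Let $M$ be a natural number, to be chosen at the end, and let $\mathcal{B}=B(\bv^{(1)})\times\dots\times B(\bv^{(k)})$. For $\bt\in\Z^k$ define
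\[
\bh(\bt):=\near{t_1\bv^{(1)}}+\dots+\near{t_k\bv^{(k)}}\in\Z^d.
\]

\emph{Step 1: translating.} Let $\bt\in\mathcal{B}$. Then $\bh(\bt)$ is within $k/M$ of the vector $\sum_lt_l\bv^{(l)}$, which lies in $V$ and has norm at most $kCN/M$. So, for $\bn\in S$ and $0\leqslant r<M$,
\[
\Vert\bn+r\bh(\bt)\Vert_\infty\leqslant N+kCN+k\qquad\text{and}\qquad\dist(\bn+r\bh(\bt),V)\leqslant R+k.
\]
By Lemma \ref{lem:tube}, only $O_C(W)$ lattice points satisfy these two bounds. Lemma \ref{lem:convex} then shows that $\vert S\,\triangle\,(S+\bh(\bt))\vert\ll_CW/M$. Since $\Phi$ is $1$-bounded, replacing $S$ by $S+\bh(\bt)$ changes $\sum_{\bn\in S}\Phi(\bn)$ by $O_C(W/M)$. Averaging over $\bt$, we obtain
\begin{equation}
\label{eq:shifted}
T_K(f_1,\dots,f_d)=\sum_{\bn\in S}\ \E_{\bt\in\mathcal{B}}\Phi(\bn+\bh(\bt))+O_C(W/M).
\end{equation}

\emph{Step 2: bounding the average.} Fix $\bn\in S$. By hypothesis (1), $h_i(\bt)=t_1+\dots+t_k$. By hypothesis (2), for $j\neq i$ the coordinate $h_j(\bt)$ does not depend on $t_{l(j)}$. Hence
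\[
\Phi(\bn+\bh(\bt))=f_i(n_i+t_1+\dots+t_k)\prod_{l=1}^kb_l(\bt),\qquad b_l(\bt):=\prod_{\substack{j\neq i\\ l(j)=l}}f_j(n_j+h_j(\bt)),
\]
where $b_l$ is $1$-bounded and independent of $t_l$. Lemmas \ref{lem:average} and \ref{lem:bohr} now give
\[
\Big\vert\E_{\bt\in\mathcal{B}}\Phi(\bn+\bh(\bt))\Big\vert\leqslant\frac{((k+1)N)^k\rho}{(N/M^{d+1})^k}\ll M^{k(d+1)}\rho.
\]

\emph{Step 3: choosing $M$.} Inserting this in \eqref{eq:shifted}, and using $\vert S\vert\ll W$, we have
\[
\vert T_K(f_1,\dots,f_d)\vert\ll_CW\big(M^{k(d+1)}\rho+M^{-1}\big).
\]
The choice $M=\lceil\rho^{-1/(k(d+1)+1)}\rceil$ proves Theorem \ref{thm:subspace}, and with it Theorem \ref{thm:main}.
\end{proof}

\appendix

\section{Gowers norms}
\label{app:gowers}

We record the definitions, and prove the one standard inequality that was used above. Further background may be found in \cite[Chapter 11]{TaVu06} and \cite[Appendix B]{GT10}.

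\begin{Definition}[Gowers norms]
For a finite abelian group $Z$ and a function $g:Z\longrightarrow\C$, put $\Vert g\Vert_{U^1(Z)}=\vert\E_{x\in Z}g(x)\vert$. For $k\geqslant2$, put
\[
\Vert g\Vert_{U^k(Z)}^{2^k}=\E_{u,u'\in Z}\Vert g_{u,u'}\Vert_{U^{k-1}(Z)}^{2^{k-1}},\qquad\text{where }g_{u,u'}(x):=g(x+u)\overline{g(x+u')}.
\]
For $f:[N]\longrightarrow\C$, take any $N'\geqslant2N$, extend $f$ by zero to $Z=\Z/N'\Z$, and put
\[
\Vert f\Vert_{U^k[N]}=\Vert f\Vert_{U^k(Z)}\big/\Vert1_{[N]}\Vert_{U^k(Z)}.
\]
\end{Definition}

\noindent Expanding the recursion gives the usual average over parallelepipeds. The ratio does not depend on $N'$, because a congruence $x_1+x_2\equiv x_3+x_4\pmod{N'}$ between elements of $[N]$ is an equality. The norms on $Z$ are translation invariant, and $\Vert f\Vert_{U^k(Z)}\leqslant\Vert f\Vert_{U^k[N]}$ since the denominator is at most $1$.

\begin{Proposition}[Iterated Cauchy--Schwarz]
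\label{prop:CS}
Let $k\geqslant1$ and $g:Z\longrightarrow\C$. For each $l\in[k]$, let $b_l:Z^k\longrightarrow\C$ be $1$-bounded and independent of the $l^{\text{th}}$ variable. Then
\[
\Big\vert\E_{\bt\in Z^k}g(t_1+\dots+t_k)\prod_{l=1}^kb_l(\bt)\Big\vert\leqslant\Vert g\Vert_{U^k(Z)}.
\]
\end{Proposition}

\begin{proof}
We use induction on $k$. When $k=1$ the function $b_1$ is constant, and the bound is immediate. Let $k\geqslant2$, and write $\bt=(\bt',u)$ with $\bt'\in Z^{k-1}$. Since $b_k$ depends only on $\bt'$, the Cauchy--Schwarz inequality in $\bt'$ bounds the square of the left-hand side by
\[
\E_{u,u'\in Z}\ \E_{\bt'\in Z^{k-1}}g_{u,u'}(t_1+\dots+t_{k-1})\prod_{l=1}^{k-1}b_l(\bt',u)\overline{b_l(\bt',u')}.
\]
By the inductive hypothesis this is at most $\E_{u,u'}\Vert g_{u,u'}\Vert_{U^{k-1}(Z)}$, which is at most $\Vert g\Vert_{U^k(Z)}^2$ by H\"older's inequality.
\end{proof}

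\end{document}
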